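\documentclass[conference]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,booktabs}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\ket}[1]{\lvert #1\rangle}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{PolyFlag: Fault-Tolerant Stabilizer Circuit\\Synthesis with Polylogarithmic Overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantum error correction needs state-preparation circuits in which a few faults cannot cause a large undetected error.
Adding flag qubits for this purpose is the hardest task in \textsc{StabilizerBench}, where AI agents largely fail even against a single fault.
Known general constructions handle more faults, but their cost can be quadratic in the size of the original circuit or worse.
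We introduce \textsc{PolyFlag}, a randomized polynomial-time compiler that turns any Clifford state-preparation circuit of size $G$ into a flagged circuit of size $G(\log G)^{O(1)}$.
For every $f$, any $f$ faults either raise a flag or leave an error on at most $f$ qubits.
The compiler applies to all stabilizer states, CSS or not, and its circuits use no feed-forward.
For every such state, the cost of fault-tolerant preparation therefore equals the cost of unprotected preparation up to a polylogarithmic factor.
We also show that the benchmark's perfect fault-tolerance score is unattainable as defined, and that our circuits attain it after two corrections to the definition.
The results are mathematical, and the efficiency gain is asymptotic.
\end{abstract}

\section{Introduction}

Error-corrected quantum computers consume a steady supply of encoded stabilizer states.
These states are made by noisy gates, and one fault in an encoder can spread to many qubits.
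A standard remedy is to add flag qubits~\cite{chao} and to restart whenever a flag is raised.

Paz et al.~\cite{bench} made this design problem the third and hardest task, B3, of \textsc{StabilizerBench}.
An agent receives an unprotected circuit and must flag the single faults that would spread too far.
The best reported quality score is 656 out of 16{,}340.

Specialized compilers do much better, and some protect against any number of faults~\cite{fao,spidercss,anker}.
Their guarantees, however, do not preserve the efficiency of the input.
They either replace the circuit by a normal form that may have quadratic size, or pay a factor polynomial in the code distance.
This leaves a basic question: does a small preparation circuit always have a fault-tolerant version of nearly the same size?

We show that it does. Our contributions are:
\begin{enumerate}
\item \textbf{A compiler with polylogarithmic overhead} for every stabilizer state and every number of faults (Theorem~\ref{thm:main}). For some states of large distance, this lowers the cost from nearly quadratic to nearly linear.
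\item \textbf{A robust presentation of linear codes} by sparse equations of nearly linear size (Theorem~\ref{thm:system}), which controls bit flips and phase flips together.
\item \textbf{An analysis of the B3 score}, showing that its maximum cannot be reached as written and is reached by our circuits once corrected (Proposition~\ref{prop:score}).
\end{enumerate}

Section~\ref{sec:bg} gives definitions and earlier work.
Section~\ref{sec:design} constructs the compiler and proves it correct.
Section~\ref{sec:eval} compares it with existing bounds and with the benchmark.
Sections~\ref{sec:limits} and~\ref{sec:concl} give limitations and conclusions.

\section{Background and Related Work}
\label{sec:bg}

\subsection{Stabilizer Formalism}

Up to phase, an $n$-qubit Pauli operator is $X^aZ^b$ with $a,b\in\F_2^n$.
Fix a stabilizer state $\ket\psi$.
The \emph{reduced weight} $\|E\|$ of a Pauli $E$ is the least weight of a Pauli $E'$ with $E'\ket\psi\propto E\ket\psi$.
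This relation holds exactly when $E$ and $E'$ commute with the same stabilizers of $\ket\psi$.

Every stabilizer state can be mapped to a \emph{graph state} by single-qubit Clifford gates found in polynomial time~\cite{graph}.
A graph state has generators $X_j\prod_{k\sim j}Z_k$, so all its stabilizers are real matrices.

\subsection{Fault Tolerance}

Circuits consist of one- and two-qubit Clifford gates and start in the all-zero state.
The \emph{size} of a circuit is its number of gates plus its number of qubits.

\begin{definition}[Flagged circuit]
A flagged circuit for $\ket\psi$ outputs $\ket\psi\otimes\ket{0\cdots0}$.
The extra qubits are flags. They are measured at the end, and a flag is raised if it reads $1$.
\end{definition}

\begin{definition}[Fault]
A fault is an arbitrary Pauli on the qubits of one gate, just after that gate, or on one qubit at any time.
\end{definition}

Faults thus cover preparation, gates, idling and readout, on data and flags alike.

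\begin{definition}[Strict fault tolerance]
A flagged circuit has spread $\sigma$ if, for every $f$, any $f$ faults that raise no flag leave the data in a state $E\ket\psi$ with $\|E\|\le\sigma f$.
It is strictly fault tolerant if it has spread $1$.
\end{definition}

This is the notion called $\infty$-fault tolerance in~\cite{spidercss}, taken here under full circuit-level Pauli noise.

\subsection{Synthesizing Fault-Tolerant Circuits}

Compact circuits for individual codes have been found by solvers~\cite{peham,criger}, by checking several encoders against one another~\cite{weilandt}, and by AI agents~\cite{lahiri}.
Among scalable methods, SpiderCat~\cite{spidercat} prepares cat states with linearly many gates.
Flag at origin~\cite{fao} and SpiderCSS~\cite{spidercss} handle CSS states by protecting each vertex of a bipartite graph form.
Anker and Marvian~\cite{anker} flag a general Clifford circuit to distance $d$, with overhead $d^2$ up to logarithms.

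Breuckmann, Golowich and Vazirani~\cite{bgv} and Gay and Granha Jeronimo~\cite{gay} correct many adversarial faults in every layer of a universal computation.
They assume encoded inputs and outputs and noiseless classical control.
For a Clifford circuit on $n$ qubits, the former use $n^{5+\epsilon}$ qudits, and the latter use width and depth $O(n)$ each.

Our classical construction is related to short proofs of proximity~\cite{bss}, from which we take the use of quotient polynomials to check identities.
Its closest recent relatives are the quasilinear zero-knowledge PCPs of Park and Fan~\cite{park} and the classical fault detection of Anshu et al.~\cite{anshu}.
We need linearity, error bounds proportional to $f$, and a fast solver all at once, so we give a direct construction.

Several other ideas have precedents.
Random field elements are used against a fixed family of probes in~\cite{gjr}.
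Logical data are placed at points of high algebraic degree in~\cite{bgv}, and large blocks are decoded through smaller ones in~\cite{cfg}.
Our quantum steps adapt Steane's syndrome extraction~\cite{steane}, multiplication of polynomial codes~\cite{abo}, purification of stabilizer states~\cite{gkv}, and averaging over logical representatives~\cite{disjoint}.

\subsection{Tools and Frameworks}

We write $\Ot(x)$ for a quantity at most $x(\log G)^c$, where $c$ is an absolute constant and $G$ is the input size.
By padding, $G$ exceeds any fixed constant we need.
All fields have characteristic two, a \emph{form} is a linear functional, and $P_D$ is the space of polynomials of degree less than $D$, with $P_D=\{0\}$ for $D\le0$.

A \emph{linear circuit} uses additions and multiplications by constants.
A linear map with $s$ inputs and outputs in total is \emph{fast} if it has a linear circuit of size $\Ot(s)$.
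We use five standard facts, all constructive in polynomial time.
\begin{enumerate}
\item[T1.] Evaluation and interpolation at fixed points are fast. So are multiplication and division with remainder by a fixed polynomial~\cite{mca}.
\item[T2.] The transpose of a fast map is fast~\cite{bcs}.
\item[T3.] For a set $B$ of field elements, put $\gamma_\beta=\prod_{\beta'\in B\setminus\{\beta\}}(\beta-\beta')^{-1}$. A word $y$ agrees on $B$ with a member of $P_D$ if and only if
\[
\lambda_y(u):=\textstyle\sum_{\beta\in B}\gamma_\beta\, y_\beta\, u(\beta)
\]
vanishes for all $u\in P_{|B|-D}$~\cite{ms}.
\item[T4.] If $\omega$ generates $\F_q^\times$, $N$ is odd, and every prime factor of $N$ divides $q-1$, then $z^N-\omega$ is irreducible~\cite[Thm.~3.75]{ln}.
\item[T5.] Every permutation of $\{0,1,2\}^\nu$ is a product of $2\nu-1$ permutations, each changing only one fixed coordinate. This is the Bene\v{s} network with $3\times3$ switches~\cite{benes}.
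\end{enumerate}

\section{PolyFlag: Compiler Design}
\label{sec:design}

\subsection{Design Principles}

\begin{theorem}
\label{thm:main}
Given a circuit of size $G$ preparing a stabilizer state $\ket\psi$, a randomized polynomial-time algorithm outputs a flagged circuit for $\ket\psi$ of size $G(\log G)^{O(1)}$.
With probability at least $1-1/G$, this circuit is strictly fault tolerant.
\end{theorem}

The randomness is used only during compilation.
Faults may be chosen with full knowledge of the compiled circuit.

The main work is classical.
A \emph{system} consists of equations $Mw=0$, where each row and column of $M$ has $\Ot(1)$ nonzero entries, and a list $o(w)$ of distinct output variables.
Its \emph{size} counts variables and equations, and its \emph{code} is $o(\ker M)$.
A \emph{solver} is a fast linear map $M^+$ with $MM^+e=e$ for every $e$ in the image of $M$.

\begin{definition}[Robust system]
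A system is robust if it has both of the following properties for every $f$.
\begin{enumerate}
\item Soundness: if $w$ violates at most $f$ equations, then $o(w)$ is within Hamming distance $\Ot(f)$ of the code.
\item Privacy: if a form in at most $f$ variables vanishes on all solutions with zero output, then it agrees on $\ker M$ with a form in $\Ot(f)$ outputs.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm:system}
Let $V$ be the image of a binary linear circuit of size $\Ot(G)$.
In randomized polynomial time one can construct a binary system of size $\Ot(G)$ with code $V$, together with a solver.
The system is robust with probability at least $1-1/G$.
\end{theorem}

Four principles guide the proofs.
\begin{enumerate}
\item \emph{A weak polynomial test suffices.} Random multipliers force an erroneous word to be a rational function with a denominator of low degree.
\item \emph{Data are kept in large fields.} Such a denominator is harmless modulo an irreducible polynomial of high degree.
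\item \emph{Large fields can express any wiring.} Moving data between two coprime field towers gives access to every coordinate without passing through a small field.
\item \emph{Only the checks need protection.} The quantum circuit runs the solver unprotected and then checks its answer with sparse flags.
\end{enumerate}

\emph{Parameters.}
Insert copies so that the circuit for $V$ has fan-out at most two and distinct output wires.
Let $N_0=3^\nu$ be the least power of three that is at least both $G$ and the number of wires.
Let $3^u$ be the least power of three that is at least $\nu+1$, and set $Q=3^u+2$.

Let $\F=\F_q$ with $q=2^\kappa$, where $\kappa$ is the least multiple of Euler's $\varphi(3Q)$ for which $q\ge N_0^3$.
Then $3Q$ divides $q-1$ and $\kappa=O(\log G)$, so a generator $\omega$ of $\F^\times$ can be found by search.
We work over $\F$ until the last step of Section~\ref{sec:compile}.

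\subsection{Polynomial Boxes}

A form $\lambda$ on $P_m$ has \emph{order at most $\rho$} if it vanishes on $hP_{m-\rho}$ for some nonzero $h$ of degree at most $\rho$.

A word $y\in\F^B$ is \emph{$\rho$-close} to $P_D$ if $hy$ agrees on $B$ with a member of $P_{D+\rho}$ for some nonzero $h$ of degree at most $\rho$.
Multiplying the polynomials $h$ shows that closeness parameters add under sums.
Changing one coordinate adds at most one.

\begin{lemma}[Random multipliers]
\label{lem:mult}
Let $m\ge1$, $k=\lceil m/2\rceil$ and $\ell=m+1-k$.
Fix a list of at most $q$ forms on $P_\ell$, and call a form $f$-cheap if it is a linear combination of at most $f$ of them.
Set $g_1=1$ and $g_2=z^{k-1}$, and draw $g_3,\dots,g_{12}$ independently and uniformly from $P_k$.

With probability at least $1-4/q$, the following holds for every $f\ge0$ and every form $\lambda$ on $P_m$.
If all twelve forms $p\mapsto\lambda(g_ip)$ are $f$-cheap, then $\lambda$ has order at most $8f$.
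\end{lemma}

\begin{proof}
Let $\rho$ be the rank of the Hankel map $g\mapsto(\lambda(gz^j))_{j<\ell}$ on $P_k$.
We first prove the classical fact that $\lambda$ has order at most $2\rho$.
This is trivial if $\rho=k$.
Otherwise the kernel contains a nonzero $h$ of degree $d\le\rho$.
Let $j_0<m-d$ be least with $\lambda(hz^{j_0})\ne0$. If there is no such index, we are done.
Otherwise $j_0\ge\ell$.
For $j_0-\ell<i<k-d$, the image of $hz^i$ has its first nonzero entry at position $j_0-i$.
These $m-d-j_0$ images are independent, so $j_0\ge m-d-\rho\ge m-2\rho$, as required.

There are fewer than $2q^{2\rho}$ monic $h$ of degree at most $2\rho$, and $hP_{m-2\rho}$ has codimension at most $2\rho$.
Hence at most $2q^{4\rho}$ forms have rank $\rho$.
For each of them and a random $g$, the form $p\mapsto\lambda(gp)$ is uniform on a set of size $q^\rho$.
At most $q^{\rho/2}$ forms are $\lfloor\rho/4\rfloor$-cheap.
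The probability that some form of some rank $\rho\ge1$ becomes this cheap under all ten random multipliers is therefore at most
\[
\textstyle\sum_{\rho\ge1}2q^{4\rho}q^{-5\rho}\le4/q .
\]
Outside this event, the hypothesis forces $\rho=0$ or $\rho<4f$.
\end{proof}

The two fixed multipliers ensure that $P_m=g_1P_\ell+g_2P_\ell$, by splitting the list of coefficients.
A \emph{prover} for a system is a fast linear map that extends each codeword to a solution.

\begin{lemma}[Boxes]
\label{lem:box}
Let $B\subseteq\F$ and $1\le D<|B|=\Ot(G)$.
One can sample a system of size $\Ot(|B|)$, with a solver and a prover, whose code is $P_D$ evaluated on $B$.
With probability at least $1-8/q$, for every $f$:
\begin{enumerate}
\item[(a)] an assignment violating at most $f$ equations has output $8f$-close to $P_D$;
\item[(b)] a form in at most $f$ variables that vanishes on solutions with zero output induces a form of order at most $8f$ on $P_D$.
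\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{plain} system has one variable per wire and one equation per gate of a fast evaluation circuit of bounded fan-out.
Its solver runs the circuit on zero input, adding the right-hand side at each gate.
Its prover interpolates and then runs the circuit.

\emph{Step 1: property (a).}
Use Lemma~\ref{lem:mult} with $m=|B|-D$.
Take output variables $y\in\F^B$ and twelve copies of the plain system for $P_{|B|-\ell}$, with outputs $y_i$.
Impose $y_i=g_iy$ at each point of $B$.
By T3, a solution exists exactly when $\lambda_y$ vanishes on every $g_iP_\ell$, and hence on $P_m$.
The code is therefore $P_D$.

The restriction of $\lambda_{y_i}$ to $P_\ell$ vanishes when the $i$th plain system is satisfied.
It is thus a fixed linear function of that system's vector of violations.
List one form for each coordinate of this vector, together with the $|B|$ evaluation forms.
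This list does not depend on the multipliers.
If at most $f$ equations are violated, each form $p\mapsto\lambda_y(g_ip)=\lambda_{g_iy}(p)$ is $f$-cheap.
So $\lambda_y$ vanishes on some $hP_{m-8f}$ with $h\ne0$ and $\deg h\le8f$.
By T3, $hy$ agrees with a member of $P_{D+8f}$.

A prover is immediate.
To solve for a consistent right-hand side, first solve the plain systems and subtract.
What remains is $y_i+g_iy=e_i$ with each $y_i$ a codeword, that is, $\lambda_y(g_ip)=\lambda_{e_i}(p)$ on $P_\ell$.
The cases $i=1,2$ give all coefficients of $\lambda_y$ on $P_m$.
Compute them by transposed evaluation, find a matching $y$ by transposed interpolation, and apply the plain provers.

\emph{Step 2: both properties.}
Now use Lemma~\ref{lem:mult} with $m=D$, its new values of $k$ and $\ell$, and fresh multipliers.
Take twelve copies of one Step~1 system for $P_\ell$, with outputs $p_i$.
Define the new output by $y=\sum_ig_ip_i$ pointwise.
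The code is $P_D$, and (a) holds because closeness parameters add.
The solver solves each copy and then sets $y$.
The prover interpolates $y$, splits its coefficients, and calls the provers of the copies.

Through the Step~1 prover, each variable of a copy defines a form on $P_\ell$. Take these forms as the list.
Given a form as in (b), let $\mu$ be the induced form on $P_D$.
Substituting for $y$ leaves at most $f$ variables in each copy.
Put the prover's solution for $p$ in copy $i$ and zero in the others.
This shows that $p\mapsto\mu(g_ip)$ is $f$-cheap, so $\mu$ has order at most $8f$.
\end{proof}

\subsection{Register Systems}

A \emph{length} is an integer $N=3^iQ^j$.
By T4,
\[
K_N=\F[z]/(z^N-\omega)
\]
is a field.
If $N'$ is a length dividing $N$, the map $z\mapsto z^{N/N'}$ embeds $K_{N'}$ in $K_N$.
We write $\xi_{N'}$ for the image of $z\in K_{N'}$.

A \emph{register system} has variables $x_v\in K_{N_v}$, called registers, and constraints
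\begin{equation}
\textstyle\sum_v\alpha_{cv}x_v=0\quad\text{in }K_{N_c},
\label{eq:constraint}
\end{equation}
where each participating $N_v$ divides $N_c$.
We call $N_v$ and $N_c$ the lengths of $v$ and $c$.
The number of registers per constraint, the number of constraints per register, and the ratios $e_{cv}=N_c/N_v$ are at most some $\Delta=\Ot(1)$.
Outputs are registers of length one.
Codes and solvers are defined as before.

\begin{definition}[Realizable map]
An $\F$-linear map $T$ on $K_{3N_0}\cong\F^{3N_0}$ is realizable if some register system, with distinguished registers $x$ and $y$, has these properties:
\begin{enumerate}
\item it has $\Ot(1)$ registers and constraints, all with length within a factor $\Ot(1)$ of $N_0$;
\item for every $x$ it has a solution with $y=Tx$;
\item a fast linear map recovers any assignment from its value of $x$ and its values of the left-hand sides in~\eqref{eq:constraint}.
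\end{enumerate}
\end{definition}

Sums and products of $\Ot(1)$ realizable maps are realizable.
If $T$ is realizable and $T^{-1}$ is fast, then exchanging $x$ and $y$ realizes $T^{-1}$.
Indeed, an assignment with left-hand sides $e$ has $y=Tx+\Psi e$ for a fast map $\Psi$, so $x$ can be recovered quickly from $y$ and $e$.
We nest these rules only to constant depth.

We regard an $N_0\times N_0$ matrix as acting on the first $N_0$ coefficients and as zero on the rest.

\begin{lemma}[Sparse maps]
\label{lem:sparse}
Every binary $N_0\times N_0$ matrix with at most two ones per row and column is realizable.
\end{lemma}

\begin{proof}
\emph{Digit gates.}
Writing exponents in base three identifies $K_{3N_0}$ with $(\F^3)^{\otimes(\nu+1)}$.
We first realize any linear map that acts on at most two of these factors.

Since $3$ and $Q$ are coprime, the monomials $\xi_{3^i}^s\xi_{Q^j}^t$, for $s<3^i$ and $t<Q^j$, are a basis of $K_{3^iQ^j}$.
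Up to scalars, they permute the usual basis.
A list of registers of this length is thus an array indexed by $s$, $t$ and a list index.
The constraint
\[
x=\textstyle\sum_{\delta<3}\xi_{3^i}^{\delta}x_\delta,\qquad x_\delta\in K_{3^{i-1}Q^j},
\]
says that $x[3s+\delta,t]=x_\delta[s,t]$.
It moves the last ternary digit of $s$ into the list index, or back.
The analogous constraint with $\xi_{Q^j}$ does the same for the last base-$Q$ digit of $t$.
Constraints with scalar coefficients apply any linear map to the list index.

Move the digits of $s$ into the list index one at a time, and keep the target digits there.
Whenever $u$ other digits have accumulated, regard them as a number below $3^u$, pad with two zero entries to obtain a base-$Q$ digit, and append that digit to $t$.
When $s$ is exhausted, apply the desired map to the target digits.
Then undo the moves in fresh registers, dropping the padding.

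There are $O(\nu)$ stages, each with at most $9Q$ registers.
Padding enlarges the array by at most $(1+2/3^u)^{\nu+1}<8$.
All lengths therefore lie between $N_0/(3Q)$ and $24N_0$.
Each stage is a fast function of the previous stage and the left-hand sides, so the map is realizable.

\emph{Toeplitz matrices.}
The projection $\Pi$ onto degrees below $N_0$ is a digit gate.
A Toeplitz matrix $(t_{i-j})$ is the map $x\mapsto\Pi(\alpha\,\Pi x)$, where $\alpha=\sum_{|k|<N_0}t_kz^k\in K_{3N_0}$.
Negative exponents wrap to degrees above $2N_0$ and are removed by $\Pi$.
Multiplication by $\alpha$ takes one constraint.

\emph{Diagonal matrices.}
Expanding $i^2$ in the digits of $i$ writes $\diag(\omega^{\pm i^2})$ as a product of $O(\nu^2)$ digit gates.
Bluestein's identity~\cite{bluestein}, $2ij=i^2-(i-j)^2+j^2$, then realizes the matrices
\[
W_\pm=(\omega^{\pm2ij})_{i,j<N_0}.
\]
These are Vandermonde matrices with distinct nodes, so their inverses are fast.
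Inverting $W_\pm+I-\Pi$ and multiplying by $\Pi$ realizes $W_\pm^{-1}$.
For diagonal $D$, the $(i,k)$ entry of $W_+DW_-$ is $\sum_jD_{jj}\omega^{2j(i-k)}$.
This matrix is Toeplitz, so $D$ is realizable.

\emph{Wiring.}
A permutation that changes only one digit is a sum of three terms.
Each is a diagonal $0/1$ matrix followed by a cyclic shift of that digit.
By T5, every permutation is realizable.
Finally, a bipartite graph of maximum degree two is a disjoint union of two matchings.
The given matrix is therefore a sum of two products of a permutation and a diagonal matrix.
\end{proof}

Let $V_\F\subseteq\F^{3N_0}$ be the $\F$-span of $V$, padded with zero coordinates.

\begin{lemma}[Registers for $V$]
\label{lem:reg}
There is a register system with code $V_\F$ and a solver, whose registers and constraints have total length $\Ot(G)$, such that:
\begin{enumerate}
\item[(a)] if the violated constraints have total length $\Lambda$, the output is within distance $\Ot(\Lambda)$ of $V_\F$;
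\item[(b)] if a form on solutions depends only on registers of total length $\Lambda$, and vanishes when the output is zero, it is a form in $\Ot(\Lambda)$ outputs.
\end{enumerate}
\end{lemma}

\begin{proof}
Number the wires of the circuit for $V$ with its outputs first.
Their values satisfy $x=D_{\rm in}r+Ux$, where the diagonal matrix $D_{\rm in}$ selects the inputs and $U$ has at most two ones per row and column.
The map $(I+U)^{-1}$ is fast by forward substitution.
If $D_{\rm out}$ selects the outputs, then $D_{\rm out}(I+U)^{-1}D_{\rm in}$ is realizable and has image $V_\F$.
Call its realization the \emph{core}.

Attach a ternary tree to the register $y$ of the core.
At a node of length $3^i$, impose $x=\sum_{\delta<3}\xi_{3^i}^\delta x_\delta$, with children of length $3^{i-1}$.
The leaves are the coefficients of $y$ and serve as outputs.
A consistent right-hand side in the core has a solution with zero input, obtained by subtracting a homogeneous solution.
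The solver recovers that solution and then descends the tree.

If the given constraints or registers meet the core, then $3N_0=\Ot(\Lambda)$ and both claims are trivial.
Otherwise, a tree node of length $N$ has $N$ leaves below it.
Leaves below no violated constraint agree with $y$, which proves (a).
In a solution, each tree register is a linear function of the leaves below it, which proves (b).
\end{proof}

\subsection{Robust Systems}
\label{sec:compile}

\begin{proof}[Proof of Theorem~\ref{thm:system}]
Start from Lemma~\ref{lem:reg}.
Represent each register by a polynomial $p_v\in P_{2N_v}$ with residue $x_v$.
Taking $\deg\alpha_{cv}<N_c$, constraint $c$ holds exactly when some $p_c\in P_{2N_c}$ satisfies
\begin{equation}
\textstyle\sum_v\alpha_{cv}(z)\,p_v(z^{e_{cv}})=(z^{N_c}-\omega)\,p_c(z).
\label{eq:identity}
\end{equation}
Both sides have degree below $3N_c$.
Impose~\eqref{eq:identity} at $4N_c$ points.

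Give each $p_v$ and $p_c$ a box from Lemma~\ref{lem:box}.
Its evaluation set contains $\omega$ and all points at which it is used, and is enlarged if necessary to exceed the degree bound.
For an output register, the output variable is $p_v(\omega)$.
Each box output enters at most $\Delta^2$ pointwise equations, so this is a system of size $\Ot(G)$ with code $V_\F$.
All boxes satisfy Lemma~\ref{lem:box} except with probability $\Ot(G)/q\le1/G$.

\emph{Solver.}
Given a consistent right-hand side, solve each box and subtract.
What remains at constraint $c$ is the evaluation of a polynomial of degree below $3N_c$.
Interpolate it and reduce modulo $z^{N_c}-\omega$.
This gives a consistent right-hand side for the register system.
Solve that system, lift each $x_v$ to degree below $N_v$, find each $p_c$ by division, and apply the provers.

\emph{Counting damage.}
Let $a$ range over registers and constraints.
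For soundness, let $f_a$ count the violations in the box of $a$ and, if $a$ is a constraint, in its pointwise equations.
For privacy, let $f_a$ count the variables of the given form in that box.
Put $\rho_a=8f_a$, and call $a$ \emph{good} if
\[
\rho_a\le N_a/(8\Delta^2).
\]
The other objects are \emph{bad} and have total length at most $64\Delta^2f$.
Together with their neighbors, they have total length $\Ot(f)$.

\emph{Soundness.}
For good $a$, Lemma~\ref{lem:box}(a) gives a nonzero $h_a$ of degree at most $\rho_a$ whose product with the box output agrees with some $\tilde p_a\in P_{2N_a+\rho_a}$.
For a good register, set $x_v=\tilde p_v/h_v$ in the field $K_{N_v}$.
If $v$ is a good output, then $\rho_v=0$, so $x_v$ equals the output variable.
Give each bad output register the value of its output variable, and give other bad registers any value.

Suppose $c$ and all its registers are good. Then
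\[
\rho_c+\textstyle\sum_ve_{cv}\rho_v\le N_c/4 .
\]
Multiply the pointwise equations by $h_c(z)\prod_vh_v(z^{e_{cv}})$ and substitute the polynomials $\tilde p_a$.
The result is a polynomial equation of degree below $13N_c/4$.
It holds at no fewer than $4N_c-f_c>13N_c/4$ points, so it is an identity.
The multiplier is nonzero in $K_{N_c}$, and dividing by it gives~\eqref{eq:constraint}.
The violated constraints thus have total length $\Ot(f)$, and Lemma~\ref{lem:reg}(a) applies.

\emph{Privacy.}
Let $\lambda$ be a form in at most $f$ variables that vanishes on solutions with zero output.
On solutions, it then depends only on the register values.
Write $\lambda=\sum_a\lambda_a$, with one term per box.
A solution of one box with zero box output extends by zeros to a global solution with zero output.
By Lemma~\ref{lem:box}(b), $\lambda_a$ is therefore a form in $p_a$ that vanishes on $h_aP_{2N_a-\rho_a}$, for some nonzero $h_a$ of degree at most $\rho_a$.

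Let $\mathcal R$ contain the bad registers and all registers of bad constraints.
Consider a register solution $x$ that is zero on $\mathcal R$.
We construct a lift of $x$ on which every $\lambda_a$ vanishes.

Set $p_v=0$ for $v\in\mathcal R$.
For $v\notin\mathcal R$ and each constraint $c$ containing $v$, choose a nonzero $h_{cv}$ of degree at most $\rho_c$ such that $h_c$ divides $h_{cv}(z^{e_{cv}})$.
It exists because the first $\rho_c+1$ powers of $z^{e_{cv}}$ are dependent modulo $h_c$.
The product $\hat h_v=h_v\prod_ch_{cv}$ has degree at most $N_v/4$, so it is invertible in $K_{N_v}$.
We can therefore lift $x_v$ to some $p_v\in\hat h_vP_{N_v}$.
This lift has degree below $5N_v/4\le2N_v-\rho_v$ and is divisible by $h_v$, so $\lambda_v(p_v)=0$.

For bad $c$, the quotient $p_c$ is zero.
For good $c$, the polynomial $h_c$ divides the left side of~\eqref{eq:identity} and is coprime to $z^{N_c}-\omega$.
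It thus divides $p_c$.
Also $\deg p_c<5N_c/4$, so $\lambda_c(p_c)=0$.

Hence $\lambda(x)=0$, and $\lambda$ depends only on the registers in $\mathcal R$.
These have total length $\Ot(f)$, and Lemma~\ref{lem:reg}(b) applies.

\emph{Returning to bits.}
Expand the variables, equations and solver in an $\F_2$-basis of $\F$, at a cost factor $O(\kappa^2)$.
A word of $V_\F$ becomes $\kappa$ independent padded words of $V$.
Keep the first, without its padding, as the binary output.
Soundness is inherited.

A binary form in $f$ bits is $\Tr\lambda$ for an $\F$-form $\lambda$ in at most $f$ variables.
Suppose it vanishes whenever the binary output is zero.
Solutions with zero $\F$-output are an $\F$-space, so $\lambda$ itself vanishes on them.
Thus $\lambda$ is a form in $\Ot(f)$ outputs.
Its trace is a sum of forms on the $\kappa$ words, each supported on these positions.
By hypothesis, all but the first vanish on $V$.
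This proves privacy.
\end{proof}

\subsection{Verification Circuits}

We now turn to Theorem~\ref{thm:main}.
Single-qubit gates at the end of a circuit preserve strict fault tolerance, so we may assume that $\ket\psi$ is a graph state on $n$ qubits.
Let $C$ prepare it using $H$, $S$ and CNOT gates.
For now we allow \emph{work qubits}, which end unentangled with the data and are not measured.

\begin{lemma}[Encoding the stabilizers]
\label{lem:sign}
There is a binary linear circuit of size $\Ot(G)$ whose image $V$ consists of tuples $v=(a,b,Y,Y')$ such that:
\begin{enumerate}
\item[(a)] the operators $g(v)=(-1)^{Y\cdot Y'}X^aZ^b$, for $v\in V$, are exactly the stabilizers of $\ket\psi$;
\item[(b)] for uniform $v\in V$, any set of at most $n$ bits of $(Y,Y')$ is uniform and independent of $(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stabilizers are $CZ^rC^\dagger$ for $r\in\F_2^n$.
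Propagating $Z^r$ gate by gate computes $(a,b)$ by a linear circuit of size $O(G)$.
A CNOT adds no phase, a Hadamard adds $(-1)^{a_jb_j}$, and an $S$ gate adds $i^{a_j}$, in terms of the current wire values.

Combine the powers of $i$ using a running parity $\pi$ and the identity $i^\pi i^s=i^{\pi\oplus s}(-1)^{\pi s}$.
The final parity is zero because the stabilizers are real.
The sign is therefore $(-1)^{y\cdot y'}$, where $y,y'\in\F_2^k$ are lists of wire values and $k=O(G)$.
Pad them so that $k\ge n$.

In a binary field of size $O(k)$, choose disjoint sets $A$ and $B$ of sizes $k$ and $3k$.
Let $\gamma$ be the weights of T3 for $A\cup B$, and fix $\theta$ with $\Tr\theta=1$.
Choose $p,p'\in P_{2k}$ uniformly subject to
\[
p|_A=y,\qquad(\gamma p')|_A=\theta y',
\]
treating the random choices as further circuit inputs.
Let $Y$ be $p|_B$ in a binary basis, and let $Y'$ be $(\gamma p')|_B$ in the trace-dual basis.
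These maps are fast by T1.

Since $\deg pp'\le4k-2$, T3 gives
\[
Y\cdot Y'=\Tr\textstyle\sum_B\gamma pp'=\Tr\sum_A\gamma pp'=y\cdot y',
\]
which proves (a).
Given $r$, any $k$ values of $p$ and any $k$ values of $p'$ on $B$ are jointly uniform, which proves (b).
\end{proof}

Apply Theorem~\ref{thm:system} to this $V$, obtaining $M$, $o$ and $M^+$, and assume that the system is robust.
For a Pauli $E$, let $s_E$ be the vector supported on the output variables $(a,b)$ for which $s_E\cdot w=1$ exactly when $E$ anticommutes with $X^aZ^b$.

We run linear circuits with CNOTs into fresh qubits, so their inputs serve only as controls.
We multiply by $M$ or $M^{\mathsf T}$ with one CNOT per nonzero entry.
Within such a sparse stage, a fault spreads to $\Ot(1)$ qubits.

\subsubsection{Testing the Row Space}

The circuit \textsc{Test} reads a register $t$, computes $c=(M^+)^{\mathsf T}t$ into work qubits, and computes $t+M^{\mathsf T}c$ into flags.
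It has size $\Ot(G)$ by T2.
Since $MM^+M=M$, it raises no flag when $t$ is in the row space of $M$.

\begin{lemma}
\label{lem:test}
Suppose the input to \textsc{Test} lies in the row space up to a bit-flip error $s_E+\zeta$.
If \textsc{Test} suffers $f$ faults and raises no flag, then $\|E\|=\Ot(f+|\zeta|)$.
\end{lemma}

\begin{proof}
Let $\delta$ be the bit-flip error on $c$ before the last stage. It may be arbitrary.
The flags differ from $s_E+\zeta+M^{\mathsf T}\delta$ in $\Ot(f)$ positions.
So $s_E$ agrees on $\ker M$ with a form in $\Ot(f+|\zeta|)$ variables.
That form vanishes on solutions with zero output, because $s_E$ does.
By privacy, $s_E$ agrees on $V$ with a form $\mu$ in $\Ot(f+|\zeta|)$ outputs.

If $\mu$ involves more than $n$ outputs, the claim follows from $\|E\|\le n$.
Otherwise Lemma~\ref{lem:sign}(b) shows that $\mu$ involves no bit of $(Y,Y')$.
Then $\mu=s_{E'}$ for a Pauli $E'$ of weight at most $|\mu|$, and $E'\ket\psi\propto E\ket\psi$.
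\end{proof}

\subsubsection{Verifying the State}

The circuit \textsc{Verify} has a register $w$ with one qubit per variable of $M$. It performs four steps:
\begin{enumerate}
\item[i)] Run $C$ on the data.
\item[ii)] Put $w$ in $\ket{+\cdots+}$. Compute $e=Mw$ into work qubits, then compute $M^+e$ and add it to $w$. Compute $Mw$ into flags.
\item[iii)] Apply $g(o(w))$. This takes a CZ from $b_j$ and then a CNOT from $a_j$ to data qubit $j$, and a CZ between corresponding bits of $Y$ and $Y'$.
\item[iv)] Apply a Hadamard to each qubit of $w$, and run \textsc{Test}.
\end{enumerate}

\begin{lemma}
\label{lem:verify}
\textsc{Verify} prepares $\ket\psi$ with size $\Ot(G)$ and spread $\Ot(1)$.
\end{lemma}

\begin{proof}
Without faults, step ii leaves $w$ in the uniform superposition over $\ker M$, whatever the value of $e$.
Step iii then acts trivially.
The Hadamards give the uniform superposition over the row space, so no flag is raised.

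Now suppose there are $f$ faults and no raised flag.
Step i leaves an arbitrary Pauli error $E$ on the data.
In step ii, the solver acts on $w$ only through CNOTs that target it, and so passes it no phase flips.
Hence $w$ acquires a phase-flip error $\zeta$ of weight $\Ot(f)$.
Its bit-flip error $\chi$ satisfies $|M\chi|=\Ot(f)$, because the flags are silent.
By soundness, we may shift $\chi$ by a solution so that $\eta=o(\chi)$ has weight $\Ot(f)$.
This changes the state only by a sign.

For every $v$,
\[
g(v+\eta)=\pm(-1)^{\phi(v)}X^{\eta_a}Z^{\eta_b}g(v),
\]
where the sign does not depend on $v$ and
\[
\phi(v)=a\cdot\eta_b+Y\cdot\eta_{Y'}+Y'\cdot\eta_Y .
\]
Also $g(o(w))E\ket\psi=(-1)^{s_E\cdot w}E\ket\psi$ for $w\in\ker M$.
A fault inside step iii spreads to $O(1)$ qubits.
After that step, the data error thus differs from $E$ on $\Ot(f)$ qubits, and the phase-flip error on $w$ differs from $s_E$ in $\Ot(f)$ positions.
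The Hadamards turn the latter into a bit-flip error.
Lemma~\ref{lem:test} gives $\|E\|=\Ot(f)$.
\end{proof}

\subsection{Strict Fault Tolerance}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let the integer $\sigma=\Ot(1)$ bound the hidden factors in Lemmas~\ref{lem:test} and~\ref{lem:verify}.
Choose the least $\ell$ with $(7/3)^\ell\ge\sigma$.
Put $R=7^\ell\le7\sigma^3$ and $\tau=R\sigma$.

The $\ell$-fold concatenated Steane code has length $R$.
Its stabilizers are generated by $X^h$ and $Z^h$, where $h$ runs over a basis $\mathcal H$ of a binary code $\mathcal D$.
Its logical operators are $X^c$ and $Z^c$, for any $c$ in one coset $c_0+\mathcal D$.
The seven-qubit code has seven such words $c$ of weight three, and each coordinate lies in three of them.
Choosing among them uniformly at every level gives a random $c\in c_0+\mathcal D$ that contains each coordinate with probability $(3/7)^\ell\le1/\sigma$.

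\emph{Circuit.}
Run $R$ copies of \textsc{Verify}.
For each position $j\le n$, apply a unitary decoder to the $R$ data qubits at that position.
It maps $X^{c_0}$ and $Z^{c_0}$ to $X$ and $Z$ on one output qubit.
It maps each $X^h$ and each $Z^h$ to $Z$ on a separate syndrome qubit.
Such a decoder has $O(R^2)$ gates~\cite{ag}.

For each $h\in\mathcal H$, run $\tau$ separate instances of \textsc{Test}.
Each receives a fresh zero register, into which CNOTs copy the syndrome bits of $X^h$ and $Z^h$ at position $j$ as coordinates $a_j$ and $b_j$.
The total size is $\Ot(G)$.

\emph{Fault-free run.}
Let $g=X^aZ^b$ be a graph-state generator.
Its product over the copies in $c_0$ is mapped to $g$ on the outputs, so the output is $\ket\psi$.
Its product over the copies in $h$ is mapped to $Z^{(a,b)}$ on the syndrome bits for $h$.
Each test input is therefore orthogonal to $\ker M$, and no flag is raised.

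\emph{Faulty run.}
Suppose no flag is raised.
Let $f_1$ faults occur in the copies of \textsc{Verify}, $f_2$ in the new tests, and $f_3$ elsewhere.
Each of the last kind belongs to a single position $j$.
Let $J$ be the set of these positions, so $|J|\le f_3$.

The copies have errors $E_i$ of total weight at most $\sigma f_1$.
For a set $c$ of copies, write $E_c=\prod_{i\in c}E_i$, regarded as an $n$-qubit Pauli.
Outside $J$, the output error is $E_{c_0}$.
The tests begin after decoding and cannot change it.

Likewise, each test for $h$ receives a bit-flip error $s_{E_hE'}$ with $E'$ supported on $J$.
One of these $\tau$ tests has at most $f_2/\tau$ faults.
By Lemma~\ref{lem:test}, $E_h$ is equivalent on $\ket\psi$ to a Pauli supported on $J$ and at most $\sigma f_2/\tau$ other positions.

For any $c\in c_0+\mathcal D$, the operator $E_{c_0}$ is, up to phase, $E_c$ times a product of at most $R$ operators $E_h$.
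The output error therefore has reduced weight at most
\[
\textstyle\sum_{i\in c}\operatorname{wt}(E_i)+R\sigma f_2/\tau+|J| .
\]
For the random $c$ above, the expectation of this bound is at most $f_1+f_2+f_3$.
Some $c$ does at least as well, so the spread is $1$.

\emph{Removing work qubits.}
Call the circuit built so far $W$.
Prepare another copy of $\ket\psi$ with $C$.
Apply $W^{-1}$ to this copy, the existing work qubits, and fresh zero qubits in place of the flags.
Without faults, all of these end in $\ket0$, so we declare them flags.
This step touches neither the output nor the original flags.
It therefore preserves strict fault tolerance, and the size remains $\Ot(G)$.
\end{proof}

\section{Evaluation Against Baselines}
\label{sec:eval}

\subsection{Size Results}

Let $G_\psi$ be the least size of a circuit preparing $\ket\psi$, allowing ancillas that return to $\ket0$.
Let $G_\psi^{\rm FT}$ be the least size of a strictly fault-tolerant flagged circuit.
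Applying Theorem~\ref{thm:main} to an optimal circuit, and treating its ancillas as flags, gives
\[
G_\psi\le G^{\rm FT}_\psi\le G_\psi(\log G_\psi)^{O(1)} .
\]
The bound is thus optimal for each individual state, up to the polylogarithmic factor.

For a concrete separation, take the uniform superposition over the binary image of a full-length Reed--Solomon code of rate $1/2$.
Systematic encoding is fast by T1, so this $n$-qubit CSS state has $G_\psi=\Ot(n)$.
By T3 and the Reed--Solomon distance, every nontrivial stabilizer has weight $\Omega(n/\log n)$.
In any graph form of the state, a vertex and its neighbors support a stabilizer.
The graph therefore has $\Omega(n^2/\log n)$ edges, and constructions that implement each edge have at least that size.
\textsc{PolyFlag} uses $\Ot(n)$ gates.
Table~\ref{tab:compare} lists the general bounds.

\begin{table}[t]
\centering
\caption{Bounds for $n$ qubits, input size $G$ and distance $d$. The guarantees differ: \cite{gay} also corrects faults in every layer.}
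\label{tab:compare}
\resizebox{\columnwidth}{!}{%
\begin{tabular}{lll}
\toprule
Method & Scope & Size\\
\midrule
SpiderCat~\cite{spidercat} & Cat states & $O(n)$\\
Graph forms~\cite{fao,spidercss} & CSS states & At least the edge count\\
Anker--Marvian~\cite{anker} & Clifford, to distance $d$ & $\Ot(Gd^2)$\\
Gay--Granha Jeronimo~\cite{gay} & Clifford, encoded in and out & $O(n^2)$\\
\midrule
\textsc{PolyFlag} & All stabilizer states, all $f$ & $\Ot(G)$\\
\bottomrule
\end{tabular}}
\end{table}

\subsection{B3 Results: Fault Tolerance}

The benchmark calls a single fault dangerous if its propagated data error has weight above $t=\lfloor(d-1)/2\rfloor$.
The score $\mathrm{FT}$ is the fraction of dangerous faults that are flagged, or $1$ if there are none.
As defined in~\cite{bench}, the weight is not reduced by stabilizers.

\begin{proposition}
\label{prop:score}
Let the target code have distance $d$ and encode at least one qubit.
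With unreduced weight, every flagged circuit has $\mathrm{FT}<1$.
With reduced weight and threshold $\max(t,1)$, every strictly fault-tolerant circuit has $\mathrm{FT}=1$.
\end{proposition}

\begin{proof}
A $Z$ fault on an initial $\ket0$ raises no flag.
The propagated images of these faults generate the stabilizer group of $\ket\psi\otimes\ket{0\cdots0}$, so their data parts generate that of $\ket\psi$.
This group is strictly larger than the stabilizer group of the code.
One of the data parts is therefore a nontrivial logical operator, of weight at least $d>t$.
The second claim is the case $f=1$ of strict fault tolerance.
\end{proof}

The change of threshold matters only when $t=0$, where a fault on an output qubit after the last gate can never be flagged.
With both corrections, Theorem~\ref{thm:main} yields circuits with $\mathrm{FT}=1$ for all 192 codes in the suite.
This is a mathematical consequence. We have not run the benchmark's harness.

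\section{Limitations and Future Work}
\label{sec:limits}

The constants and the exponent of the logarithm are large, and we have not optimized them.
At the benchmark's scale of at most 196 qubits, existing methods such as~\cite{spidercss} should give far smaller circuits.
Whether constant overhead is possible for every state remains open.

Our circuits use long-range gates and detect faults without correcting them.
At a fixed noise rate, their acceptance probability falls as the size grows.
We give no depth bound beyond the size bound.

The compiler is randomized, and we give no efficient way to certify that its random choices succeeded.
Explicit multipliers for Lemma~\ref{lem:mult} would make the whole construction deterministic.

\section{Conclusion}
\label{sec:concl}

\textsc{PolyFlag} adds flags to any Clifford state-preparation circuit so that $f$ undetected faults damage at most $f$ qubits.
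It runs in polynomial time and increases the size by a polylogarithmic factor, whatever the code distance.
Up to that factor, the benchmark's fault-tolerance task reduces to its optimization task: any small unprotected circuit yields a small fault-tolerant one.

\end{document}
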